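\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\law}{\overset{\mathcal{L}}{\longrightarrow}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A random walk approach to Gaussian fluctuations and laws of the iterated logarithm for the Ewens-Pitman model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the number of sets, and $K_{r,n}$ the number of sets of size $r$, in the Ewens-Pitman partition of $\{1,\ldots,n\}$ with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$. Bercu and Favaro established almost-sure and $\dL^p$ convergence, Gaussian fluctuations and laws of the iterated logarithm for these counts. We give a short proof of all these results. It rests on an exact representation of $K_n$ by two random walks with exponential steps. This shows that the deviation of $K_n$ from its almost-sure equivalent is, up to a negligible error, a centred random walk evaluated at the index $K_n$. The fluctuations of $K_n$ then follow from the theorems of Donsker and Hartman--Wintner. The same representation gives the limit of $K_{r,n}$, whose fluctuations reduce to a single variance computation.
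\end{abstract}

\section{Introduction}

The Ewens-Pitman (EP) model of \citet{Pit95} is a sequence of random partitions of the sets $[n]=\{1,\ldots,n\}$, depending on two parameters $\alpha\in[0,1)$ and $\theta>-\alpha$. It is built one element at a time. If $[n]$ has been split into $k$ sets of sizes $n_1,\ldots,n_k$, then the element $n+1$
\begin{equation}\label{rule}
\text{joins the $i$-th set with probability }\frac{n_i-\alpha}{n+\theta},
\quad\text{or opens a new set with probability }\frac{\alpha k+\theta}{n+\theta}.
\end{equation}
We write $K_n$ for the number of sets in the partition of $[n]$, and $K_{r,n}$ for the number of those of size $r$. The rising factorial is denoted by $(x)^{(p)}=x(x+1)\cdots(x+p-1)$.

The case $\alpha=0$ is the model of \citet{Ewe72}. There, new sets are opened independently of the past, so that $K_n$, which is of order $\log n$, is covered by the limit theory of independent sums \citep{Kor73,Arr03}.

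For $\alpha\in(0,1)$ this independence is lost, and the first-order behaviour is random. By \citet[Theorem 3.8 and Lemma 3.11]{Pit06}, almost surely,
\begin{equation}\label{first}
\frac{K_n}{n^\alpha}\longrightarrow S
\qquad\text{and}\qquad
\frac{K_{r,n}}{n^\alpha}\longrightarrow p_\alpha(r)S,
\qquad\text{where}\quad p_\alpha(r)=\frac{\alpha(1-\alpha)^{(r-1)}}{r!}.
\end{equation}
The limit $S=S_{\alpha,\theta}$ has the density
\begin{equation}\label{density}
\frac{\Gamma(\theta+1)}{\alpha\Gamma(\theta/\alpha+1)}\,s^{\frac{\theta-1}{\alpha}-1}f_\alpha(s^{-1/\alpha}),\qquad s>0,
\end{equation}
where $f_\alpha$ is the stable density with Laplace transform $e^{-\lambda^\alpha}$. \citet{BF24} determined the second-order behaviour. Their main results are
\begin{equation}\label{second}
\frac{K_n-Sn^\alpha}{\sqrt{K_n}}\law\cN
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{(K_n-Sn^\alpha)^2}{2n^\alpha\log\log n}=S\quad\text{a.s.},
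\end{equation}
where $\cN$ is standard Gaussian, together with analogues for $K_{r,n}$. The proof applies the theorem of \citet{Hey77} on tail sums of convergent martingales. Its hypotheses are checked through fourth-moment computations and an auxiliary martingale. For $\theta=0$, the chain $(K_n)$ had also been studied by martingale methods, as a random walk with memory, by \citet{MT20}.

More recently, \citet{Wan26} obtained a second proof of the Gaussian limit, as part of a finer quenched functional theorem. That proof goes through the asymptotic frequencies of the sets, limit theorems for infinite urn schemes, Poissonization and de-Poissonization, and a change of measure from $\theta=0$. It concerns convergence in distribution. The joint fluctuations of the ratios $K_{r,n}/K_n$ are treated in \citet{BF26}, again with martingales.

\subsection{Our contributions}

We reprove the six theorems of \citet{BF24}, for all $\alpha\in(0,1)$ and $\theta>-\alpha$, starting from the rule \eqref{rule}. In particular, \eqref{first} is not assumed. The idea is that there are two random walks $(G_k)$ and $(H_n)$, with standard exponential steps, such that
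\[
G_{K_n}\le SH_n^\alpha<G_{K_n+1}\qquad\text{for every }n\ge1.
\]
The first limit in \eqref{first} is then the strong law of large numbers. Since $\alpha<1$, the fluctuations of $H_n^\alpha$ are too small to matter, and
\[
K_n-Sn^\alpha=K_n-G_{K_n}+o(n^{\alpha/2})\qquad\text{a.s.}
\]
Both parts of \eqref{second} are thus inherited from the centred walk $k-G_k$. For $K_{r,n}$, the two walks give the almost-sure limit without induction on $r$. The fluctuation theorems for $K_{r,n}$ are, by their choice of centering, statements about a martingale introduced in \citet{BF24}. We keep that martingale, and observe that a deterministic bound on its increments removes all the higher-moment estimates.

The ingredients are classical. The embedding of urn schemes in continuous time is due to \citet{AK68}. For the EP model, such constructions appear in \citet{FH98} and in \citet[Section 3.4]{Pit06}, where $S$ is already expressed through the limits of two birth processes. See \citet{Jan06} for the same method applied to triangular urns. Lemma \ref{kendall} is the representation of the Yule process found by \citet{Ken66}; see also \citet{PY19}. Random indices are handled by the mixing argument of \citet{Ren58}, as in \citet[Section 14]{Bil99}. Our contribution is to combine these tools into a pathwise reduction, Lemma \ref{reduction}, that gives the Gaussian limit and the law of the iterated logarithm together.

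\subsection{Organization of the paper}

Section \ref{secK} constructs the two walks and treats $K_n$. Section \ref{secKr} treats $K_{r,n}$, and Section \ref{secD} contains some comments. The standard limit theorems that we use are stated in the Appendix. From now on, $\alpha\in(0,1)$ and $\theta>-\alpha$ are fixed, and $S'$ denotes a copy of $S$ that is independent of the Gaussian variable or process appearing with it.

\section{Asymptotics for the number of partition sets}\label{secK}

We first run the model in continuous time. Let $0=\sigma_1<\sigma_2<\cdots$ have independent increments, with $\sigma_{k+1}-\sigma_k$ exponential of rate $\alpha k+\theta$. The $k$-th set is created at time $\sigma_k$ with one element. It then passes from size $j$ to size $j+1$ after an exponential time of rate $j-\alpha$, all these times being independent of each other and of $(\sigma_k)$. Label the elements in order of arrival, and let $0=\tau_1<\tau_2<\cdots$ be their arrival times.

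Suppose that at time $\tau_n$ there are $k$ sets, of sizes $n_1,\ldots,n_k$. By lack of memory, the next arrival is decided by independent exponential clocks of rates $n_1-\alpha,\ldots,n_k-\alpha$ and $\alpha k+\theta$. These rates add up to $n+\theta$, whatever the configuration. Hence the partitions seen at the times $\tau_n$ obey \eqref{rule}, and the increments $\tau_{n+1}-\tau_n$ are independent and exponential, of rates $n+\theta$. We work with this realization of the EP model, in which
\begin{equation}\label{sandwich0}
\sigma_{K_n}\le\tau_n<\sigma_{K_n+1}.
\end{equation}

By a \emph{gamma walk} we mean a sequence $(Z_k)_{k\ge1}$ such that $Z_1$ has a gamma distribution of scale one, and the steps $Z_{k+1}-Z_k$ are independent standard exponential variables, independent of $Z_1$.

\begin{lem}\label{kendall}
Let $c>-1$, and let $0=t_1<t_2<\cdots$ have independent increments, with $t_{k+1}-t_k$ exponential of rate $k+c$. Then $W=\lim_k ke^{-t_k}$ exists in $(0,\infty)$ a.s., and $(We^{t_k})$ is a gamma walk.
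\end{lem}

\begin{proof}
The claim depends only on the law of $(t_k)$, so it suffices to check it on one realization. Take a gamma walk with $Z_1\sim\mathrm{Gamma}(1+c)$. Recall that if $X\sim\mathrm{Gamma}(a)$ and $Y\sim\mathrm{Gamma}(1)$ are independent, then $X/(X+Y)\sim\mathrm{Beta}(a,1)$ is independent of $X+Y\sim\mathrm{Gamma}(a+1)$. By induction, the ratios $Z_k/Z_{k+1}$ are independent, with laws $\mathrm{Beta}(k+c,1)$. Equivalently, the variables $\log(Z_{k+1}/Z_k)$ are independent and exponential, of rates $k+c$. We may therefore take $t_k=\log(Z_k/Z_1)$. The strong law of large numbers gives $W=\lim_k kZ_1/Z_k=Z_1$, and so $We^{t_k}=Z_k$.
\end{proof}

Apply the lemma to $(\alpha\sigma_k)$ with $c=\theta/\alpha$, and to $(\tau_n)$ with $c=\theta$. This gives two gamma walks and a positive, finite random variable,
\[
G_k=G_1e^{\alpha\sigma_k},\qquad H_n=H_1e^{\tau_n},\qquad S=G_1H_1^{-\alpha}.
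\]
As $SH_n^\alpha=G_1e^{\alpha\tau_n}$, the inequalities \eqref{sandwich0} become
\begin{equation}\label{sandwich}
G_{K_n}\le SH_n^\alpha<G_{K_n+1}.
\end{equation}
The two walks are dependent, but we never need their joint law.

\subsection{The almost-sure convergence}

\begin{thm}\label{asK}
We have $K_n/n^\alpha\to S$ almost surely and in $\dL^p$ for every $p\ge1$. The limit has the density \eqref{density}.
\end{thm}

\begin{proof}
Almost surely, $G_k\sim k$ and $H_n\sim n$. Hence \eqref{sandwich} gives $K_n\to\infty$, and then $K_n\sim Sn^\alpha$.

For the moments we use a familiar identity from urn theory. The positive variable $X_n=K_n+\theta/\alpha$ increases by one with conditional probability $\alpha X_n/(n+\theta)$, and otherwise stays put. Since $(x+1)^{(p)}=(1+p/x)(x)^{(p)}$, we get for every integer $p\ge1$
\[
\E\big[(X_n)^{(p)}\big]=\Big(1+\frac\theta\alpha\Big)^{(p)}\prod_{j=1}^{n-1}\Big(1+\frac{\alpha p}{j+\theta}\Big)\sim m_pn^{\alpha p},
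\qquad
m_p=\frac{\Gamma(\theta+1)\Gamma(\theta/\alpha+p+1)}{\Gamma(\theta/\alpha+1)\Gamma(\theta+\alpha p+1)}.
\]
Thus $K_n/n^\alpha$ is bounded in every $\dL^p$. It therefore converges in every $\dL^p$, and $\E[S^p]=m_p$. These moments determine the law of $S$, because $m_{p+1}/m_p=O(p^{1-\alpha})$ implies $\E[e^S]<\infty$. They are also the moments of \eqref{density}, by the substitution $s=t^{-\alpha}$ and the formula $\int_0^\infty t^{-q}f_\alpha(t)\,dt=\Gamma(1+q/\alpha)/\Gamma(1+q)$, valid for $q>-\alpha$ \citep{Zol86}.
\end{proof}

\subsection{The Gaussian fluctuation}

Put $R_0=0$ and $R_k=k-G_k$. After the first one, the steps of $(R_k)$ are i.i.d.\ with mean zero and variance one.

\begin{lem}\label{reduction}
Almost surely, $K_n-Sn^\alpha=R_{K_n}+o(n^{\alpha/2})$.
\end{lem}

\begin{proof}
By \eqref{sandwich},
\[
|K_n-Sn^\alpha-R_{K_n}|=|G_{K_n}-Sn^\alpha|\le(G_{K_n+1}-G_{K_n})+S\,|H_n^\alpha-n^\alpha|.
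\]
The Borel--Cantelli lemma gives $G_{k+1}-G_k=O(\log k)$, so the first term is $O(\log n)$. By (A2), $H_n-n=O(\sqrt{n\log\log n})$, so the second term is $O(n^{\alpha-1/2}\sqrt{\log\log n})$. It remains to note that $\alpha-1/2<\alpha/2$.
\end{proof}

\begin{thm}\label{cltK}
As $n\to\infty$,
\[
\frac{K_n-Sn^\alpha}{\sqrt{K_n}}\law\cN
\qquad\text{and}\qquad
n^{\alpha/2}\Big(\frac{K_n}{n^\alpha}-S\Big)\law\sqrt{S'}\,\cN.
\]
\end{thm}

\begin{proof}
Interpolate $R$ linearly and set $B_n(t)=n^{-\alpha/2}R_{tn^\alpha}$. By Donsker's theorem (A1), $B_n$ converges in law in $C[0,\infty)$ to a Brownian motion $B$. Moreover, for every bounded Lipschitz function $\varphi$ on $C[0,\infty)$ and every bounded random variable $Y$,
\begin{equation}\label{mixing}
\E[Y\varphi(B_n)]\longrightarrow\E[Y]\,\E[\varphi(B)].
\end{equation}
Indeed, suppose first that $Y$ is a function of $R_1,\ldots,R_m$. Replacing the first $m$ steps of $R$ by zero makes $B_n$ independent of $Y$, and changes it uniformly by at most $2n^{-\alpha/2}\max_{k\le m}|R_k|\to0$. This gives \eqref{mixing} for such $Y$. A general $Y$ may be replaced by $\E[Y\mid R_1,R_2,\ldots]$, which is an $\dL^1$ limit of variables of the previous kind.

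Taking for $Y$ a bounded function of $S$, we obtain $(B_n,S)\law(B,S')$. Hence $(B_n,K_n/n^\alpha)\law(B,S')$ by Theorem \ref{asK}. The map $(x,s)\mapsto(x(s),s)$ is continuous, so that
\[
\Big(\frac{R_{K_n}}{n^{\alpha/2}},\frac{K_n}{n^\alpha}\Big)\law\big(B(S'),S'\big)\overset{\mathcal L}{=}\big(\sqrt{S'}\,\cN,S'\big).
\]
Since $S'>0$, both claims follow from Lemma \ref{reduction}.
\end{proof}

\subsection{The law of the iterated logarithm}

\begin{thm}\label{lilK}
Almost surely, for either choice of sign,
\[
\limsup_{n\to\infty}\frac{\pm(K_n-Sn^\alpha)}{\sqrt{2K_n\log\log n}}=1
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\pm(K_n-Sn^\alpha)}{\sqrt{2n^\alpha\log\log n}}=\sqrt S.
\]
Consequently, $\limsup_n(K_n-Sn^\alpha)^2/(2n^\alpha\log\log n)=S$ a.s.
\end{thm}

\begin{proof}
By the Hartman--Wintner theorem (A2), $\limsup_k\pm R_k/\sqrt{2k\log\log k}=1$ a.s. The sequence $(K_n)$ is nondecreasing and visits every positive integer, so the upper limit is unchanged when $k$ is replaced by $K_n$. Now apply Lemma \ref{reduction}, together with $K_n\sim Sn^\alpha$ and $\log\log K_n\sim\log\log n$.
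\end{proof}

\section{Asymptotics for the partition sets of size $r$}\label{secKr}

Fix $r\ge1$, and let $\cF_n$ be generated by the first $n$ partitions. By \eqref{rule}, the increment $\xi_{n+1}=K_{r,n+1}-K_{r,n}$ takes its values in $\{-1,0,1\}$. Given $\cF_n$, it equals $1$ with probability $p_{r,n}$ and $-1$ with probability $q_{r,n}$, where
\[
p_{1,n}=\frac{\alpha K_n+\theta}{n+\theta},\qquad
p_{r,n}=\frac{(r-1-\alpha)K_{r-1,n}}{n+\theta}\quad(r\ge2),\qquad
q_{r,n}=\frac{(r-\alpha)K_{r,n}}{n+\theta}.
\]
The centering used by \citet{BF24} is the ratio $A_{r,n}/b_{r,n}$, where
\[
b_{r,n}=\prod_{k=r}^{n-1}\frac{k+\theta}{k+\theta-r+\alpha}
\qquad\text{and}\qquad
A_{r,n}=\sum_{k=1}^{n-1}b_{r,k+1}\,p_{r,k},
\]
with empty products equal to one. The sequence $(b_{r,n})$ is nondecreasing, and $b_{r,n}\sim cn^{r-\alpha}$ for a constant $c>0$. Set $M_n=b_{r,n}K_{r,n}-A_{r,n}$. We have $b_{r,n}K_{r,n}=b_{r,n+1}(K_{r,n}-q_{r,n})$ for all $n$, both sides being zero if $n<r$. Therefore
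\begin{equation}\label{increment}
M_{n+1}-M_n=b_{r,n+1}\big(\xi_{n+1}-\E[\xi_{n+1}\mid\cF_n]\big).
\end{equation}
So $(M_n)$ is a martingale, and $|M_n-M_{n-1}|\le2b_{r,n}$.

\subsection{The almost-sure convergence}

\begin{thm}\label{asKr}
For every $r\ge1$, we have $K_{r,n}/n^\alpha\to p_\alpha(r)S$ almost surely and in $\dL^p$ for every $p\ge1$.
\end{thm}

\begin{proof}
Let $\eta_k$ be the age at which the $k$-th set reaches size $r$. It is a sum of independent exponential variables of rates $j-\alpha$, for $1\le j<r$. The variables $U_k=e^{-\alpha\eta_k}\in(0,1]$ are thus i.i.d., with mean
\[
u_r=\prod_{j=1}^{r-1}\frac{j-\alpha}{j}.
\]
The $k$-th set has at least $r$ elements at time $\tau_n$ if and only if $\sigma_k+\eta_k\le\tau_n$, that is, $G_k\le SH_n^\alpha U_k$.

For an integer $m$, the count $L(m)=\#\{k\ge1:k\le mU_k\}$ is a sum of $m$ independent indicators, with mean $\E\lfloor mU_1\rfloor=mu_r+O(1)$. By Hoeffding's inequality (A3) and the Borel--Cantelli lemma, $L(m)/m\to u_r$ a.s. Now let $\varepsilon\in(0,1)$. Since $G_k\sim k$ and $H_n\sim n$, the number of sets of size at least $r$ at time $\tau_n$ lies, up to an error bounded in $n$, between
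\[
L\big(\lfloor(1-\varepsilon)Sn^\alpha\rfloor\big)\qquad\text{and}\qquad L\big(\lceil(1+\varepsilon)Sn^\alpha\rceil\big).
\]
This number is therefore equivalent to $u_rSn^\alpha$. The almost-sure limit follows, because $u_r-u_{r+1}=\alpha u_r/r=p_\alpha(r)$. Convergence in $\dL^p$ follows from $K_{r,n}\le K_n$ and Theorem \ref{asK}.
\end{proof}

\subsection{The Gaussian fluctuation}

\begin{thm}\label{cltKr}
For every $r\ge1$, as $n\to\infty$,
\[
\frac{K_{r,n}-A_{r,n}/b_{r,n}}{\sqrt{K_{r,n}}}\law\cN
\qquad\text{and}\qquad
\frac{K_{r,n}-A_{r,n}/b_{r,n}}{n^{\alpha/2}}\law\sqrt{p_\alpha(r)S'}\,\cN.
\]
\end{thm}

\begin{proof}
We have $p_\alpha(1)=\alpha$, and $(r-1-\alpha)p_\alpha(r-1)=rp_\alpha(r)$ for $r\ge2$. Hence Theorems \ref{asK} and \ref{asKr} give, almost surely,
\[
\operatorname{Var}(\xi_{n+1}\mid\cF_n)=p_{r,n}+q_{r,n}-(p_{r,n}-q_{r,n})^2\sim(2r-\alpha)\,p_\alpha(r)S\,n^{\alpha-1}.
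\]
Multiplying by $b_{r,n+1}^2\sim c^2n^{2r-2\alpha}$ and summing, we deduce from \eqref{increment} that the predictable quadratic variation of $(M_n)$ satisfies
\begin{equation}\label{bracket}
\langle M\rangle_n\sim p_\alpha(r)S\,b_{r,n}^2n^\alpha\sim b_{r,n}^2K_{r,n}\qquad\text{a.s.}
\end{equation}
The martingale central limit theorem (A4) thus applies with $c_n=2b_{r,n}$, $s_n=b_{r,n}n^{\alpha/2}$ and $\zeta=p_\alpha(r)S$. As $M_n/b_{r,n}=K_{r,n}-A_{r,n}/b_{r,n}$, its two conclusions are the two claims.
\end{proof}

\subsection{The law of the iterated logarithm}

\begin{thm}\label{lilKr}
For every $r\ge1$, almost surely and for either choice of sign,
\[
\limsup_{n\to\infty}\frac{\pm(K_{r,n}-A_{r,n}/b_{r,n})}{\sqrt{2n^\alpha\log\log n}}=\sqrt{p_\alpha(r)S}.
\]
Consequently, $\limsup_n(K_{r,n}-A_{r,n}/b_{r,n})^2/(2n^\alpha\log\log n)=p_\alpha(r)S$ a.s.
\end{thm}

\begin{proof}
By \eqref{bracket}, almost surely $\langle M\rangle_n\to\infty$, $\log\log\langle M\rangle_n\sim\log\log n$, and $b_{r,n}^2/\langle M\rangle_n=O(n^{-\alpha})$. Apply (A5) to $\pm M_n$ with $c_n=2b_{r,n}$, and use \eqref{bracket} once more.
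\end{proof}

\section{Discussion}\label{secD}

The representation \eqref{sandwich} separates two sources of randomness. The walk $G$ governs the creation of sets and produces fluctuations of order $n^{\alpha/2}$. The walk $H$ converts time into sample size and produces fluctuations of the smaller order $n^{\alpha-1/2}$. This is why their dependence can be ignored. The parameter $\theta$ affects the law of each walk only through its starting point, so that negative, zero and positive values need no separate treatment.

This splitting differs from that of \citet{Wan26}, who separates the sampling noise from the fluctuations of the asymptotic frequencies, and our argument does not recover his joint limit. It would be interesting to know whether the explicit error term in the proof of Lemma \ref{reduction} leads to sharp rates of convergence in Theorem \ref{cltK}.

\section*{Appendix. Standard limit theorems}

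In (A1) and (A2), $(R_k)$ is a random walk with i.i.d.\ steps of mean zero and variance one. Neither statement is affected by a change of the first step.

\begin{itemize}
\item[(A1)] \emph{Donsker's theorem} \citep{Bil99}. Let $R$ be linearly interpolated, and give $C[0,\infty)$ a metric for locally uniform convergence that is dominated by the uniform distance. As $\lambda\to\infty$, the process $(\lambda^{-1/2}R_{\lambda t})_{t\ge0}$ converges in law to standard Brownian motion.

\item[(A2)] \citet{HW41}. Almost surely, $\limsup_k\pm R_k/\sqrt{2k\log\log k}=1$.

\item[(A3)] \citet{Hoe63}. A sum of $m$ independent indicators differs from its mean by more than $\varepsilon m$ with probability at most $2e^{-2\varepsilon^2m}$.
\end{itemize}

In (A4) and (A5), $(M_n)$ is a martingale with $M_1$ constant and $|M_n-M_{n-1}|\le c_n$, where $(c_n)$ is deterministic, positive and nondecreasing.

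\begin{itemize}
\item[(A4)] \citet[Corollaries 3.1 and 3.2]{HH80}. Let $(s_n)$ be deterministic with $c_n/s_n\to0$, so that Lindeberg's condition holds trivially. Suppose that $\langle M\rangle_n/s_n^2$ converges in probability to a random variable $\zeta\in(0,\infty)$. Then $M_n/\sqrt{\langle M\rangle_n}\law\cN$ and $M_n/s_n\law\sqrt{\zeta'}\,\cN$, where $\zeta'$ is a copy of $\zeta$ independent of $\cN$.

\item[(A5)] \citet{Sto70}. If $\langle M\rangle_n\to\infty$ and $c_n^2\log\log\langle M\rangle_n/\langle M\rangle_n\to0$ almost surely, then $\limsup_nM_n/\sqrt{2\langle M\rangle_n\log\log\langle M\rangle_n}=1$ almost surely.
\end{itemize}

The last two results are used only for Theorems \ref{cltKr} and \ref{lilKr}.

\begin{thebibliography}{99}

\bibitem[Arratia et al.(2003)]{Arr03}
\textsc{Arratia, R., Barbour, A.D. and Tavar\'e, S.} (2003). \textit{Logarithmic combinatorial structures: a probabilistic approach}. European Mathematical Society.

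\bibitem[Athreya and Karlin(1968)]{AK68}
\textsc{Athreya, K.B. and Karlin, S.} (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \textit{The Annals of Mathematical Statistics} \textbf{39}, 1801--1817.

\bibitem[Bercu and Favaro(2024)]{BF24}
\textsc{Bercu, B. and Favaro, S.} (2024). A martingale approach to Gaussian fluctuations and laws of iterated logarithm for Ewens-Pitman model. \textit{Stochastic Processes and their Applications} \textbf{178}, 104493.

\bibitem[Bercu and Favaro(2026)]{BF26}
\textsc{Bercu, B. and Favaro, S.} (2026). A Gaussian process limit for the self-normalized Ewens-Pitman process. \textit{Preprint arXiv:2601.11216}.

\bibitem[Billingsley(1999)]{Bil99}
\textsc{Billingsley, P.} (1999). \textit{Convergence of probability measures}, second edition. Wiley.

\bibitem[Ewens(1972)]{Ewe72}
\textsc{Ewens, W.J.} (1972). The sampling theory of selectively neutral alleles. \textit{Theoretical Population Biology} \textbf{3}, 87--112.

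\bibitem[Feng and Hoppe(1998)]{FH98}
\textsc{Feng, S. and Hoppe, F.M.} (1998). Large deviation principles for some random combinatorial structures in population genetics and Brownian motion. \textit{The Annals of Applied Probability} \textbf{8}, 975--994.

\bibitem[Hall and Heyde(1980)]{HH80}
\textsc{Hall, P. and Heyde, C.C.} (1980). \textit{Martingale limit theory and its application}. Academic Press.

\bibitem[Hartman and Wintner(1941)]{HW41}
\textsc{Hartman, P. and Wintner, A.} (1941). On the law of the iterated logarithm. \textit{American Journal of Mathematics} \textbf{63}, 169--176.

\bibitem[Heyde(1977)]{Hey77}
\textsc{Heyde, C.C.} (1977). On central limit and iterated logarithm supplements to the martingale convergence theorem. \textit{Journal of Applied Probability} \textbf{14}, 758--775.

\bibitem[Hoeffding(1963)]{Hoe63}
\textsc{Hoeffding, W.} (1963). Probability inequalities for sums of bounded random variables. \textit{Journal of the American Statistical Association} \textbf{58}, 13--30.

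\bibitem[Janson(2006)]{Jan06}
\textsc{Janson, S.} (2006). Limit theorems for triangular urn schemes. \textit{Probability Theory and Related Fields} \textbf{134}, 417--452.

\bibitem[Kendall(1966)]{Ken66}
\textsc{Kendall, D.G.} (1966). Branching processes since 1873. \textit{Journal of the London Mathematical Society} \textbf{41}, 385--406.

\bibitem[Korwar and Hollander(1973)]{Kor73}
\textsc{Korwar, R.M. and Hollander, M.} (1973). Contributions to the theory of Dirichlet processes. \textit{The Annals of Probability} \textbf{1}, 705--711.

\bibitem[Miyazaki and Takei(2020)]{MT20}
\textsc{Miyazaki, T. and Takei, M.} (2020). Limit theorems for the `laziest' minimal random walk model of elephant type. \textit{Journal of Statistical Physics} \textbf{181}, 587--602.

\bibitem[Pitman(1995)]{Pit95}
\textsc{Pitman, J.} (1995). Exchangeable and partially exchangeable random partitions. \textit{Probability Theory and Related Fields} \textbf{102}, 145--158.

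\bibitem[Pitman(2006)]{Pit06}
\textsc{Pitman, J.} (2006). \textit{Combinatorial stochastic processes}. Lecture Notes in Mathematics \textbf{1875}, Springer.

\bibitem[Pitman and Yakubovich(2019)]{PY19}
\textsc{Pitman, J. and Yakubovich, Y.} (2019). Gaps and interleaving of point processes in sampling from a residual allocation model. \textit{Bernoulli} \textbf{25}, 3623--3651.

\bibitem[R\'enyi(1958)]{Ren58}
\textsc{R\'enyi, A.} (1958). On mixing sequences of sets. \textit{Acta Mathematica Academiae Scientiarum Hungaricae} \textbf{9}, 215--228.

\bibitem[Stout(1970)]{Sto70}
\textsc{Stout, W.F.} (1970). A martingale analogue of Kolmogorov's law of the iterated logarithm. \textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete} \textbf{15}, 279--290.

\bibitem[Wang(2026)]{Wan26}
\textsc{Wang, Y.} (2026). On central limit theorems for the Ewens--Pitman model. \textit{Preprint arXiv:2603.16431}.

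\bibitem[Zolotarev(1986)]{Zol86}
\textsc{Zolotarev, V.M.} (1986). \textit{One-dimensional stable distributions}. American Mathematical Society.

\end{thebibliography}
\end{document}
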